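\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\overline{\mathsf{N}}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Exact rates of equidistribution of closed geodesics in compact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate at which the closed geodesics of length less than $T$ on a compact hyperbolic surface equidistribute against $\alpha$-H\"older functions. If $\alpha\le 1/4$ or $\lambda_1\le 3/16$, we determine the discrepancy up to a constant factor, with no assumption on the multiplicity of $\lambda_1$. In all other cases we prove that it is $O(T^{-1/2}e^{-T/4})$, which is smaller than the relative error in the classical prime geodesic theorem. Analogous results hold on the unit tangent bundle. The main technical input is a count of lattice points in rescaled flow boxes, with Selberg's exponent $2/3$, uniformly in the position of the box.
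\end{abstract}

\maketitle

\section{Introduction}

Fix a compact, connected, oriented hyperbolic surface $X$, with unit tangent bundle $SX$ and Liouville probability measure $\mu$. We regard functions on $X$ as functions on $SX$. For a continuous function $f$ on $SX$, put
\[
\nu_T(f)=\sum_{l(\gamma)<T}\int_{\gamma_0}f\,ds .
\]
Here $\gamma$ runs over the oriented closed geodesics, primitive or not, $l(\gamma)$ is the length, and $\gamma_0$ is the underlying primitive geodesic. By Bowen's theorem \cite{Bowen}, $\nu_T(f)/\nu_T(1)\to\mu(f)$. For $Y=X$ or $Y=SX$ and $0<\alpha\le1$, we measure the speed of convergence by
\[
D^Y_\alpha(T)=\sup_{\|f\|_{C^\alpha(Y)}\le1}\left|\frac{\nu_T(f)}{\nu_T(1)}-\mu(f)\right| ,
\]
where $\alpha=1$ refers to the Lipschitz norm. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ on $X$, and set
\[
s_1=\tfrac12+\sqrt{\max\{\tfrac14-\lambda_1,0\}} .
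\]
Thus $s_1\ge3/4$ exactly when $\lambda_1\le3/16$.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$ and $\theta=\min\{\alpha,1-s_1\}$. The following hold as $T\to\infty$, with constants depending only on $X$ and $\alpha$.
\begin{enumerate}
\item If $\theta\le1/4$, that is, if $\alpha\le1/4$ or $\lambda_1\le3/16$, then
\[
D^X_\alpha(T)\asymp e^{-\theta T}.
\]
\item If $\theta>1/4$, then
\[
D^X_\alpha(T)\ll T^{-1/2}e^{-T/4}.
\]
\item If $\lambda_1\le3/16$, there are a non-constant eigenfunction $\varphi$ of $\Delta$ and a constant $c\ne0$ such that $\nu_T(\varphi)/\nu_T(1)\sim c\,e^{-(1-s_1)T}$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Jung, Park and Zenz \cite[Theorem 1.1]{JPZ}. For smooth $f$ on $X$, they bound the discrepancy by
\begin{equation}\label{eq:JPZ}
O_\epsilon\Bigl(\|f\|_{C^{D(\epsilon)}}\max\bigl\{e^{-(1-s_1)T},e^{-(1/4-\epsilon)T}\bigr\}\Bigr),\qquad D(\epsilon)\sim20/\epsilon ,
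\end{equation}
and they show that the first term is attained if $\lambda_1<3/16$ and $\lambda_1$ is simple. Theorem \ref{thm:main} replaces the loss $e^{\epsilon T}$ by the gain $T^{-1/2}$. It replaces the $20/\epsilon$ derivatives by any H\"older exponent above $1/4$, and part (1) shows that this threshold is optimal. It also removes the simplicity hypothesis and includes the endpoint $\lambda_1=3/16$.

The upper bounds come from an asymptotic formula. Let $\cS$ be the finite set of $s\in(1/2,1]$ for which $s(1-s)$ is an eigenvalue of $-\Delta$.

\begin{theorem}\label{thm:asymp}
Let $0<\alpha\le1$. There are bounded linear functionals $c_s$ on $C^\alpha(X)$ such that, if $\mu(f)=0$ and $T$ is large,
\[
\nu_T(f)=\sum_{s\in\cS,\ 3/4\le s<1}\frac{c_s(f)}{s}e^{sT}+O\Bigl(\|f\|_{C^\alpha}\bigl(e^{(1-\alpha)T}+T^{-1/2}e^{3T/4}\bigr)\Bigr).
\]
\end{theorem}

On the unit tangent bundle the critical H\"older exponent is $1/2$.

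\begin{theorem}\label{thm:SX}
Let $0<\alpha\le1$ and $\theta=\min\{\alpha/2,1-s_1\}$. Parts \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} hold for $D^{SX}_\alpha(T)$ with this $\theta$, except that for $\alpha/2=1-s_1\le1/4$ we only assert $e^{-\theta T}\ll D^{SX}_\alpha(T)\ll Te^{-\theta T}$.
\end{theorem}

One expects $D^X_\alpha(T)=e^{-\theta T+o(T)}$ also for $1/4<\theta\le1/2$. We do not prove this, and we obtain no power saving over $e^{-T/4}$ in Theorem \ref{thm:main}(2). The difficulty comes from the sharp cutoff $l(\gamma)<T$. Indeed, let $w\in C_c^\infty((-1,1))$ be non-negative and not identically zero, and define $D^X_\alpha(T;w)$ by using the weight $w(l(\gamma)-T)$ in place of this cutoff.

\begin{theorem}\label{thm:smooth}
For every $X$ and every $0<\alpha<1/2$, we have $D^X_\alpha(T;w)\asymp e^{-\min\{\alpha,1-s_1\}T}$ as $T\to\infty$.
\end{theorem}

\subsection{Background}
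For $f=1$ the problem is the prime geodesic theorem. Huber \cite{Huber} proved $\nu_T(1)\sim e^T$. In the form due to Randol \cite{Randol}, the theorem reads
\begin{equation}\label{eq:PGT}
\nu_T(1)=\sum_{s\in\cS}\frac{m_s}{s}e^{sT}+O(e^{3T/4}),
\end{equation}
where $m_s$ is the multiplicity of $s(1-s)$. To our knowledge, no better error term is known for all compact surfaces. For $\alpha>1/4$, the error in Theorem \ref{thm:asymp} is smaller than the one in \eqref{eq:PGT}.

Equidistribution of closed orbits goes back to Margulis \cite{Margulis} and Bowen \cite{Bowen}. Exponential rates with unspecified exponents were obtained by Margulis, Mohammadi and Oh \cite{MMO} for geometrically finite hyperbolic manifolds with large critical exponent, and by Katz and O'Hare \cite{KO} for contact Anosov flows in dimension three.

Explicit exponents came from Zelditch's trace formula \cite{Zel89}, which gives an error $O_\varphi(Te^{3T/4})$ for a single eigenfunction $\varphi$. In \cite{JPZ} this is refined to $O_\varphi(T^{1/2}e^{3T/4})$, and \eqref{eq:JPZ} is obtained by controlling the dependence on $\varphi$ through uniform bounds for triple products. For smooth $f$, the coefficients $c_s(f)$ are residues of weighted zeta functions, which Anantharaman and Zelditch \cite{AZ} relate to Patterson--Sullivan distributions. We will not need this description.

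\subsection{Flow boxes and structure of the proof}
We do not expand $f$ in individual eigenfunctions. Instead we decompose it into pieces that vary on a single scale $\rho$. These are measured by a Sobolev norm $\|f\|_{(\rho)}$, defined in \eqref{eq:norm}, in which each derivative is multiplied by $\rho$. The central estimate is the following.

\begin{theorem}\label{thm:scale}
There are flow-invariant linear functionals $c_s$ on $C^\infty(SX)$, $s\in\cS$, with $c_1=\mu$, such that
\[
\nu_T(f)=\sum_{s\in\cS}\frac{c_s(f)}{s}e^{sT}+O\bigl(e^{2T/3}\rho^{-2/3}\|f\|_{(\rho)}\bigr)
\]
uniformly for large $T$ and $e^{-T/2}\le\rho\le e^{-T/8}$.
\end{theorem}

In Section \ref{sec:trace} we express the closed geodesics passing through a flow box of width $\rho$ as lattice points of squared norm about $e^T\rho^2$, following the flow box method of Margulis \cite{Margulis,MMO}. In Section \ref{sec:matrix} we estimate the resulting sums. We use Ratner's differential equation for matrix coefficients \cite{Ratner} (see also \cite{CR}), applied to wave packets and started at a negative time. The outcome is an error $(e^T\rho^2)^{2/3}$ for each of the $\rho^{-2}$ boxes. This is the exponent of Selberg and Good \cite{Good,Iwaniec} in the hyperbolic circle problem.

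Section \ref{sec:equi} proves Theorem \ref{thm:scale} and then exploits two of its features: the norm is based on $L^2$, and the remainder is flow-invariant. Averaging $f$ along the flow for time $T/16$ gains $T^{-1/2}$, as in proofs of quantum ergodicity \cite{Zel94}. For functions on $X$, subtracting a coboundary gains $\rho^{1/2}$. This is a form of the velocity averaging lemma \cite{GLPS}.

For the lower bounds, it was observed in \cite{JPZ} that one needs the sum of the squares of an orthonormal basis of the first eigenspace to be non-constant. Appendix \ref{app} shows that this always holds, by an argument modelled on Bryant's \cite{Bryant}.

\subsection*{Notations}
\begin{itemize}
\item Implied constants may depend on $X$, on $\alpha$, and on fixed cutoff functions.
\item For $t\in\R$ we write $\tau=1+|t|$.
\item For a bounded function $w$ on $\R$ whose support is bounded above,
\[
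\cN(f;w)=\sum_\gamma w(l(\gamma))\int_{\gamma_0}f\,ds .
\]
\item We fix a non-negative $\eta_0\in C_c^\infty((-\frac1{10},\frac1{10}))$ with $\int\eta_0=1$.
\end{itemize}

\section{Preliminaries}

\subsection{Coordinates on the group}
Write $X=\Gamma\backslash\mathbb H$ and $M=SX=\Gamma\backslash G$, where $G=\mathrm{PSL}_2(\R)$. Let
\[
a_r=\begin{pmatrix}e^{r/2}&0\\0&e^{-r/2}\end{pmatrix},\qquad
n_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\bar n_v=\begin{pmatrix}1&0\\v&1\end{pmatrix}.
\]
The geodesic flow is $g\mapsto ga_r$, and $a_rn_ua_{-r}=n_{e^ru}$, $a_r\bar n_va_{-r}=\bar n_{e^{-r}v}$. We normalize Haar measure to be $e^r\,dv\,dr\,du$ in the coordinates $\bar n_va_rn_u$. It is then $dv\,du\,dr$ in the coordinates $\bar n_vn_ua_r$. With $b=\bar n_vn_u$ and $m=1-e^{-l}$, multiplication gives
\begin{equation}\label{eq:matrices}
\bar n_va_rn_u=e^{r/2}\begin{pmatrix}1&u\\v&uv+e^{-r}\end{pmatrix},\qquad
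ba_lb^{-1}=e^{l/2}\begin{pmatrix}1+muv&-mu\\mv(1+uv)&e^{-l}-muv\end{pmatrix}.
\end{equation}
Since $X$ is compact, comparison of hyperbolic areas gives, uniformly in $g_1,g_2\in G$ and $Z\ge1$,
\begin{equation}\label{eq:count}
\#\{\gamma\in\Gamma:\|g_1^{-1}\gamma g_2\|\le Z\}\ll Z^2 .
\end{equation}

\subsection{The Casimir operator}
Let $\pi(h)f(g)=f(gh)$, and let $\sA,\sN,\sM$ be the left-invariant vector fields that generate $a_r,n_u,\bar n_v$. They are skew-adjoint on $L^2(M)$, and
\begin{equation}\label{eq:Ad}
\pi(a_r)\sN=e^r\sN\pi(a_r),\qquad\pi(a_r)\sM=e^{-r}\sM\pi(a_r).
\end{equation}
The Casimir operator
\[
\Omega=-\sA^2-\sA-\sM\sN
\]
commutes with $\pi$ and equals $-\Delta$ on functions on $X$. The space $L^2(M)$ is the orthogonal sum of the eigenspaces of $\Omega$. The eigenvalues are the Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ and the numbers $k(1-k)$ with $k\ge1$ an integer \cite[Chapter 1]{GGPS}. We denote the corresponding projections by $\Pi_\lambda$.

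We also use exponential mixing \cite{Ratner}: there is $c>0$ such that
\begin{equation}\label{eq:mixing}
|\langle\pi(a_r)f,f\rangle|\ll e^{-c|r|}\|f\|_{H^{14}}^2\qquad\text{if }\mu(f)=0 .
\end{equation}

\subsection{Raising and lowering operators}
Put $\sW=\frac12(\sN-\sM)$ and $\sD_\pm=\sA\pm\frac i2(\sN+\sM)$, as in \cite{GK}. Then
\[
[\sW,\sD_\pm]=\pm i\sD_\pm,\qquad\sD_\mp\sD_\pm=-\Omega+\sW^2\pm i\sW,\qquad\sD_+^*=-\sD_- .
\]
Let $\phi$ be an eigenfunction on $X$ with eigenvalue $\lambda>0$, and put $b_n=\sqrt{\lambda+n(n+1)}$. Starting from $\phi^{(0)}=\phi$, we obtain functions $\phi^{(n)}$ on $M$ with $\sW\phi^{(n)}=in\phi^{(n)}$ and
\begin{equation}\label{eq:ladder}
\sD_+\phi^{(n)}=b_n\phi^{(n+1)},\qquad\sD_-\phi^{(n+1)}=-b_n\phi^{(n)}\qquad(n\ge-1).
\end{equation}
Let $\{\phi_j\}$ be a real orthonormal eigenbasis on $X$. The functions $\phi_j^{(n)}$, $j\ge1$, are orthogonal and all have the same norm. Also $\phi_j^{(-1)}=-\overline{\phi_j^{(1)}}$.

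\subsection{Sobolev norms at scale \texorpdfstring{$\rho$}{rho}}
The operator $\cL=\Omega-2\sW^2=-\sA^2-\frac12(\sN^2+\sM^2)$ is the positive Laplacian of a left-invariant metric on $G$. We use this metric on $G$ and on $M$. For $0<\rho\le1$, define
\begin{equation}\label{eq:norm}
\|f\|_{(\rho)}=\|(1+\rho^2\cL)^7f\|_{L^2}\asymp\sum_{k\le14}\rho^k\|\nabla^kf\|_{L^2},
\qquad
f^*_\rho(g)=\max_{k\le12}\ \rho^k\sup_{B(g,\rho)}|\nabla^kf| .
\end{equation}
The norm $\|f\|_{(\rho)}$ is non-decreasing in $\rho$. Applying the Sobolev inequality on $B(g,2\rho)$ and integrating over $g$, we get
\begin{equation}\label{eq:sobolev}
\|f^*_\rho\|_{L^2}\ll\|f\|_{(\rho)} .
\end{equation}

Let $Y=X$ or $M$, with positive Laplacian $\Delta_Y$, and let $f\in C^\alpha(Y)$. A smooth dyadic partition of unity in $\sqrt{\Delta_Y}$ gives the Littlewood--Paley decomposition $f=\sum_{j\ge0}f_j$. The spectrum of $f_j$ lies in $\sqrt{\Delta_Y}\le2^{j+1}$, and also in $\sqrt{\Delta_Y}\ge2^{j-1}$ if $j\ge1$. For $j\ge1$ the operator $f\mapsto f_j$ annihilates constants, and its kernel is $O_N(2^{j\dim Y}(1+2^jd(y,y'))^{-N})$ for every $N$; see \cite[Section 4.3]{Sogge}. Hence
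\begin{equation}\label{eq:LP}
\|f_j\|_{L^\infty}+\|f_j\|_{(2^{-j})}\ll2^{-j\alpha}\|f\|_{C^\alpha}.
\end{equation}
If $\mu(f)=0$, then $\mu(f_j)=0$ for all $j$.

\subsection{Non-concentration of closed geodesics}

\begin{lemma}\label{lem:crude}
For $T\ge0$, $0<\rho\le1$ and $f\in C^\infty(M)$,
\[
\nu_T(|f|)\ll\bigl(e^T+\rho^{-1}e^{T/2}\bigr)\|f\|_{(\rho)} .
\]
\end{lemma}

\begin{proof}
For an integer $k\ge0$, consider the measure $\nu^{(k)}=\nu_{k+1}-\nu_k$. Its mass is $O(e^k)$ by \eqref{eq:PGT}. We claim that
\begin{equation}\label{eq:ball}
\nu^{(k)}(B(g,\rho))\ll\rho(1+e^k\rho^2).
\end{equation}
We may assume that $\rho$ is small, and we lift the ball to $G$. Each $\gamma\in\Gamma\setminus\{1\}$ has an axis $\{h:h^{-1}\gamma h=a_{l(\gamma)}\}$, which meets the ball in a set of length $O(\rho)$. So we must count the $\gamma$ with $k\le l(\gamma)<k+1$ whose axis meets the ball. For these, $g^{-1}\gamma g=ba_{l(\gamma)}b^{-1}$ with $b=\bar n_vn_u$ and $u,v=O(\rho)$. Put $e^{-S}=\max\{\rho,e^{-k/2}\}$. By \eqref{eq:matrices}, all entries of $(ga_S)^{-1}\gamma(ga_{-S})$ are $O(e^{k/2-S})$. By \eqref{eq:count} there are $O(1+e^k\rho^2)$ such $\gamma$, which proves \eqref{eq:ball}.

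The function $q(g)=\rho^{-3}\nu^{(k)}(B(g,\rho))$ therefore satisfies $\|q\|_{L^1}\ll e^k$ and $\|q\|_{L^\infty}\ll\rho^{-2}+e^k$. By \eqref{eq:sobolev},
\[
\nu^{(k)}(|f|)\ll\int_Mf^*_\rho\,q\,dg\ll\|f\|_{(\rho)}\|q\|_{L^2}\ll\bigl(e^k+\rho^{-1}e^{k/2}\bigr)\|f\|_{(\rho)} .
\]
Now sum over $k\le T$.
\end{proof}

\section{A localized trace formula}\label{sec:trace}

For $g_1,g_2\in G$, $F\in C_c^\infty((-2,2)^3)$, $t\in\R$ and $R\ge0$, define
\begin{equation}\label{eq:K}
\cK(g_1,g_2;F,t,R)=\sum_{\substack{\gamma\in\Gamma\\ g_1^{-1}\gamma g_2=\bar n_va_{R+r}n_u}}F(v,r,u)\,e^{itr}.
\end{equation}
This sum depends only on $\Gamma g_1$ and $\Gamma g_2$. By \eqref{eq:count} it has $O(e^R)$ non-zero terms. The following proposition reduces sums over closed geodesics to \eqref{eq:K}.

\begin{proposition}\label{prop:trace}
There is an absolute constant $T_0\ge2$ with the following property. Let $f\in C^\infty(M)$, $\chi\in C_c^\infty((-1,1))$, $t\in\R$, and $\rho=e^{-S}\le1$. There are functions $F_g\in C_c^\infty((-2,2)^3)$, depending smoothly on $g\in M$ and independent of $T$, such that
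\begin{equation}\label{eq:Fg}
\|F_g\|_{C^{12}}\ll\rho^{-2}(1+\rho^2|t|)^{12}\|\chi\|_{C^{12}}f^*_\rho(g),
\end{equation}
and such that for $T\ge T_0$, $R=T-2S\ge0$ and $w(l)=\chi(l-T)e^{it(l-T)}$,
\[
\cN(f;w)=\int_M\cK(ga_S,ga_{-S};F_g,t,R)\,dg+O\bigl(\tau\|\chi\|_{C^1}\|f\|_{(\rho)}\bigr).
\]
\end{proposition}

\subsection{Unfolding}
An element of $G$ has at most one expression $ba_{T+r'}b^{-1}$ with $T+r'>0$ and $b=\bar n_{\rho v'}n_{\rho u'}$. Define a function $k_g$ on $G$ by
\[
k_g(ba_{T+r'}b^{-1})=E_g(v',r',u'):=\rho^{-2}\chi(r')e^{itr'}f(g\bar n_{\rho v'}n_{\rho u'})\,\eta_0(v')\eta_0(u'),
\]
and by $k_g=0$ on all other elements. We claim that
\begin{equation}\label{eq:unfold}
\cN(f;w)=\int_M\sum_{\gamma\in\Gamma}k_g(g^{-1}\gamma g)\,dg .
\end{equation}
The conjugacy class of $\gamma=g_\gamma a_{l(\gamma)}g_\gamma^{-1}$ contributes $\int_{\langle\gamma_0\rangle\backslash G}k_g(g^{-1}\gamma g)\,dg$ to the right-hand side. The integrand is supported on the points $g=g_\gamma a_pb^{-1}$ with $p\in\R/l(\gamma_0)\mathbb Z$. In these coordinates $dg=\rho^2\,dp\,dv'\,du'$, $g^{-1}\gamma g=ba_{l(\gamma)}b^{-1}$, and $gb=g_\gamma a_p$. The contribution is therefore $w(l(\gamma))\int_{\gamma_0}f\,ds$, which proves \eqref{eq:unfold}.

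\subsection{Proof of Proposition \ref{prop:trace}}
By \eqref{eq:matrices}, $ba_{T+r'}b^{-1}=\bar n_{\rho v}a_{T+r}n_{\rho u}$, where
\[
(v,r,u)=\Theta_T(v',r',u')=\left(\frac{mv'(1+\rho^2u'v')}{1+m\rho^2u'v'},\ r'+2\log(1+m\rho^2u'v'),\ \frac{-mu'}{1+m\rho^2u'v'}\right)
\]
and $m=1-e^{-T-r'}$. Let $\Theta_\infty$ be the map obtained by setting $m=1$. Its inverse is
\[
\Theta_\infty^{-1}(v,r,u)=\Bigl(v,\ r+2\log(1+\rho^2uv),\ \frac{-u}{1+\rho^2uv}\Bigr).
\]
Define $F_g$ by $F_g(v,r,u)e^{itr}=E_g(\Theta_\infty^{-1}(v,r,u))$ for $|u|,|v|<1/2$, and extend it by zero. The only oscillating factor in $F_g$ is $(1+\rho^2uv)^{2it}$, so \eqref{eq:Fg} holds.

On the box $|u'|,|v'|\le1/2$, $|r'|\le2$, we have $\|\Theta_T-\Theta_\infty\|_{C^1}\ll e^{-T}$, uniformly in $\rho$. So for $T\ge T_0$, the inverse of $\Theta_T$ exists on a fixed neighbourhood of $\Theta_\infty(\operatorname{supp}E_g)$, and it differs there from $\Theta_\infty^{-1}$ by $O(e^{-T})$. The Lipschitz constant of $E_g$ is $O(\rho^{-2}\tau\|\chi\|_{C^1}f^*_\rho(g))$. Hence
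\begin{equation}\label{eq:approx}
k_g(\bar n_{\rho v}a_{T+r}n_{\rho u})=F_g(v,r,u)e^{itr}+O\bigl(e^{-R}\tau\|\chi\|_{C^1}f^*_\rho(g)\bigr),
\end{equation}
and $k_g$ is supported on elements of this form with $(v,r,u)\in(-2,2)^3$.

Finally, $\bar n_{\rho v}a_{T+r}n_{\rho u}=a_S\bar n_va_{R+r}n_ua_S$. Thus $g^{-1}\gamma g=\bar n_{\rho v}a_{T+r}n_{\rho u}$ if and only if $(ga_S)^{-1}\gamma(ga_{-S})=\bar n_va_{R+r}n_u$. Insert \eqref{eq:approx} into \eqref{eq:unfold}. There are $O(e^R)$ terms for each $g$, so \eqref{eq:sobolev} completes the proof. \qed

\section{Uniform estimates for wave packets and lattice points}\label{sec:matrix}

The goal of this section is the following estimate for \eqref{eq:K}.

\begin{proposition}\label{prop:lattice}
For all $g_1,g_2,F,t$ there are numbers $B_s\ll\|F\|_{C^{12}}$, independent of $R$, such that for $R\ge0$
\[
\cK(g_1,g_2;F,t,R)=\sum_{s\in\cS}B_se^{sR}+O\bigl(\|F\|_{C^{12}}\,e^{R/2}(R+\tau^{1/2})\bigr).
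\]
The implied constants depend only on $X$.
\end{proposition}

\begin{remark}\label{rem:unique}
Every $s\in\cS$ exceeds $1/2$. The coefficients in an expansion of this kind are therefore unique, and are obtained by taking successive limits as $R\to\infty$. In particular they depend linearly on the left-hand side and measurably on any parameters.
\end{remark}

\subsection{Wave packets}
Given \emph{profiles} $P_1,P_2\in C_c^\infty((-3,3)^3)$, define functions on $G$ by
\[
\Phi_1(\bar n_va_pn_y)=\tau e^{-itp}P_1(v,p,\tau y),\qquad
\Phi_2(n_ua_q\bar n_z)=\tau e^{-itq}P_2(u,q,\tau z),
\]
extended by zero. Define functions on $M$ by $\Psi_i(g)=\sum_{\gamma\in\Gamma}\Phi_i(g_i^{-1}\gamma g)$. The support of $\Phi_i$ has measure $O(1/\tau)$ and lies in a fixed compact set. Hence, uniformly in $g_i$,
\begin{equation}\label{eq:L2}
\|\Psi_i\|_{L^2}\ll\tau^{1/2}\|P_i\|_{C^0}.
\end{equation}
In the coordinates $(v,p,y)$ and $(u,q,z)$ respectively, we have
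\begin{align*}
\sN&=\partial_y,&\sA&=\partial_p-y\partial_y,&\sM&=e^{-p}\partial_v+2y\partial_p-y^2\partial_y,\\
\sM&=\partial_z,&\sA&=\partial_q+z\partial_z,&\sN&=e^{q}\partial_u-2z\partial_q-z^2\partial_z .
\end{align*}
So each of $\sM$, $\sA+it$, $\tau^{-1}\sN$ maps $\Phi_1$ to a function of the same form, whose profile has $C^k$ norm $O_k(\|P_1\|_{C^{k+1}})$. The same is true of $\sN$, $\sA+it$, $\tau^{-1}\sM$ acting on $\Phi_2$. Since
\[
\Omega-t^2=-(\sA-it)(\sA+it)-\sA-\sM\sN ,
\]
it follows that $\|(\Omega-t^2)\Psi_i\|_{L^2}\ll\tau^{3/2}\|P_i\|_{C^2}$. If $|t|\ge2$ and $\lambda\le1+t^2/2$, then $|\lambda-t^2|\ge t^2/4$. Therefore
\begin{equation}\label{eq:low}
\Bigl(\sum_{\lambda\le1+t^2/2}\|\Pi_\lambda\Psi_i\|_{L^2}^2\Bigr)^{1/2}\ll\tau^{-1/2}\|P_i\|_{C^2}.
\end{equation}
For $|t|<2$ the same bound follows from \eqref{eq:L2}.

\subsection{Matrix coefficients}

\begin{lemma}\label{lem:matrix}
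Put $\cM=\|P_1\|_{C^3}\|P_2\|_{C^3}$. There are numbers $B_s\ll\cM$ such that, for $r\ge0$,
\[
\langle\pi(a_r)\Psi_2,\Psi_1\rangle=\sum_{s\in\cS}B_se^{(s-1)r}+O\bigl(\cM e^{-r/2}(r+\tau^{1/2})\bigr).
\]
\end{lemma}

\begin{proof}
The left-hand side is the sum over $\lambda$ of $y_\lambda(r)=\langle\pi(a_r)\Pi_\lambda\Psi_2,\Pi_\lambda\Psi_1\rangle$. The formula for $\Omega$ and \eqref{eq:Ad} give Ratner's equation
\begin{equation}\label{eq:ODE}
y_\lambda''+y_\lambda'+\lambda y_\lambda=e^{-r}q_\lambda,\qquad
q_\lambda(r)=\langle\pi(a_r)\Pi_\lambda\sN\Psi_2,\Pi_\lambda\sM\Psi_1\rangle ,
\end{equation}
for all $r\in\R$. With $L^2$ norms, put
\[
Q_\lambda=\|\Pi_\lambda\Psi_1\|\bigl(\|\Pi_\lambda\Psi_2\|+\|\Pi_\lambda(\sA+it)\Psi_2\|\bigr)+\|\Pi_\lambda\sM\Psi_1\|\,\|\Pi_\lambda\sN\Psi_2\| .
\]
Then $|y_\lambda|,|q_\lambda|\le Q_\lambda$ and $|y_\lambda'|\le\tau Q_\lambda$ on $\R$. The five functions occurring in $Q_\lambda$ are wave packets of the above form. So \eqref{eq:L2}, \eqref{eq:low} and the Cauchy--Schwarz inequality give
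\begin{equation}\label{eq:Qsum}
\sum_\lambda Q_\lambda\ll\tau\cM,\qquad\sum_{\lambda\le1+t^2/2}Q_\lambda\ll\tau^{-1}\cM .
\end{equation}

If $\lambda=\frac14+\sigma^2$ with $\sigma\ge0$, then $z=e^{r/2}y_\lambda$ satisfies $z''+\sigma^2z=e^{-r/2}q_\lambda$. Hence, for any $r_0$,
\begin{equation}\label{eq:duhamel}
z(r)=z(r_0)\cos\sigma(r-r_0)+z'(r_0)\frac{\sin\sigma(r-r_0)}{\sigma}+\int_{r_0}^r\frac{\sin\sigma(r-p)}{\sigma}e^{-p/2}q_\lambda(p)\,dp ,
\end{equation}
with the usual interpretation at $\sigma=0$.

\smallskip\noindent\emph{Case 1: $\lambda>1+t^2/2$.}
Here $\sigma\gg\tau$. Take $r_0=-\log\tau$. Then $|z(r_0)|\le\tau^{-1/2}Q_\lambda$, $|z'(r_0)|\ll\tau^{1/2}Q_\lambda$, and $\int_{r_0}^\infty e^{-p/2}dp=2\tau^{1/2}$. So $z(r)\ll\tau^{-1/2}Q_\lambda$ for $r\ge0$. By \eqref{eq:Qsum}, these $\lambda$ contribute $O(\cM\tau^{1/2}e^{-r/2})$.

\smallskip\noindent\emph{Case 2: $\frac14\le\lambda\le1+t^2/2$.}
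Take $r_0=0$ and use $|\sin\sigma p|\le\sigma|p|$. This gives $z(r)\ll(1+r)\tau Q_\lambda$. By \eqref{eq:Qsum}, these $\lambda$ contribute $O(\cM(1+r)e^{-r/2})$.

\smallskip\noindent\emph{Case 3: $\lambda=s(1-s)$ with $s>\frac12$.}
Either $s\in\cS$, or $s\ge2$ is an integer. Put $z=y_\lambda'+sy_\lambda$. By \eqref{eq:ODE}, $(e^{(1-s)r}z)'=e^{-sr}q_\lambda$. Thus, for $r\ge0$,
\[
z(r)=\beta_se^{(s-1)r}+O(Q_\lambda e^{-r}),\qquad\beta_s=z(0)+\int_0^\infty e^{-sp}q_\lambda(p)\,dp ,
\]
with an absolute implied constant. If $s\ge2$, then $\beta_s=0$ because $z$ is bounded. If $s\in\cS$, then $\beta_s\ll\tau Q_\lambda\ll\cM$. Solving $y_\lambda'+sy_\lambda=z$, we obtain
\[
y_\lambda(r)=\frac{\beta_s}{2s-1}\bigl(e^{(s-1)r}-e^{-sr}\bigr)+O(Q_\lambda e^{-r/2}).
\]
Summing over $\lambda$ proves the lemma, with $B_s=\beta_s/(2s-1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lattice}}
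For bounded $R$ the left-hand side is $O(\|F\|_{C^0})$, so we may assume that $R$ is large. Fix an even non-negative $\eta\in C_c^\infty((-3,3))$ that is positive on $[-2,2]$ and has integral $1$.

We first treat $F(v,r,u)=\psi_1(v)(\eta*\eta)(r)\psi_2(u)$ with $\psi_i\in C_c^\infty((-3,3))$. The sum \eqref{eq:K} still makes sense for this $F$. Choose the profiles
\[
P_1(v,p,y)=\overline{\psi_1(v)}\eta(p)\eta(y),\qquad P_2(u,q,z)=\psi_2(-u)\eta(q)\eta(z).
\]
Unfolding gives
\[
\langle\pi(a_R)\Psi_2,\Psi_1\rangle=\sum_{\gamma\in\Gamma}\kappa(g_1^{-1}\gamma g_2),\qquad
\kappa(k)=\int_G\overline{\Phi_1(h)}\,\Phi_2(k^{-1}ha_R)\,dh .
\]
For bounded $y,z$ we have $n_ya_R\bar n_z=\bar n_{O(e^{-R})}a_{R+O(e^{-R})}n_{O(e^{-R})}$. So $\kappa$ is supported on elements $k=\bar n_va_{R+r}n_u$ with $v,r,u=O(1)$. For such $k$, substitute $h=\bar n_{v+e^{-R-p}z}a_pn_y$. Then $dh=e^{-R}dz\,dp\,dy$ and
\[
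\kappa(k)=e^{-R}\int\overline{\Phi_1(\bar n_{v+e^{-R-p}z}a_pn_y)}\;\Phi_2(n_{-u}a_{p-r}\bar n_zn_{e^{-R}y})\,dz\,dp\,dy .
\]
The integrand is supported on $p=O(1)$ and $y,z=O(1/\tau)$. Deleting the shift $e^{-R-p}z$ changes the first factor by $O(e^{-R}\|P_1\|_{C^1})$. Since $\sN\Phi_2\ll\tau\|P_2\|_{C^1}$, deleting $n_{e^{-R}y}$ changes the second factor by $O(e^{-R}\|P_2\|_{C^1})$. After these changes the integral is explicit, and
\[
\kappa(k)=e^{-R}F(v,r,u)e^{itr}+O(\cM e^{-2R}).
\]
By \eqref{eq:count}, it follows that
\[
\cK(g_1,g_2;F,t,R)=e^R\langle\pi(a_R)\Psi_2,\Psi_1\rangle+O(\cM).
\]
Lemma \ref{lem:matrix} now gives the required expansion, with $\|\psi_1\|_{C^3}\|\psi_2\|_{C^3}$ in place of $\|F\|_{C^{12}}$.

For general $F$, apply Fourier inversion to $F/(\eta(v)(\eta*\eta)(r)\eta(u))$. This gives
\[
F(v,r,u)=\int_{\R^3}H(\xi)\,\eta(v)e^{i\xi_1v}\,(\eta*\eta)(r)e^{i\xi_2r}\,\eta(u)e^{i\xi_3u}\,d\xi,\qquad H(\xi)\ll\|F\|_{C^{12}}(1+|\xi|)^{-12}.
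\]
Apply the first case for each $\xi$, with $t+\xi_2$ in place of $t$. This costs a factor $O((1+|\xi|)^7)$, which is integrable against $|H|$. \qed

\section{Effective equidistribution for H\"older test functions}\label{sec:equi}

\subsection{Smooth cutoffs}

\begin{proposition}\label{prop:smooth}
There are linear functionals $c_s$ on $C^\infty(M)$, $s\in\cS$, which are invariant under the geodesic flow, vanish on $\sA C^\infty(M)$, and satisfy $c_1=\mu$ and
\begin{equation}\label{eq:cs}
|c_s(f)|\ll\rho^{2s-2}\|f\|_{(\rho)}\qquad(0<\rho\le1),
\end{equation}
with the following property. Put
\[
\cR(f;w)=\cN(f;w)-\sum_{s\in\cS}c_s(f)\int_\R w(l)e^{sl}\,dl .
\]
If $\chi\in C_c^\infty((-1,1))$, $w(l)=\chi(l-T)e^{it(l-T)}$, $T\ge T_0$, $0<\rho\le 1$ and $R=T-2\log(1/\rho)\ge0$, then
\begin{equation}\label{eq:smooth}
\cR(f;w)\ll\|\chi\|_{C^{12}}\|f\|_{(\rho)}\,\rho^{-1}e^{T/2}(1+\rho^2|t|)^{12}(R+\tau^{1/2}).
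\end{equation}
\end{proposition}

\begin{proof}
Combine Propositions \ref{prop:trace} and \ref{prop:lattice}, and integrate over $g$ using \eqref{eq:Fg} and \eqref{eq:sobolev}. The error in Proposition \ref{prop:trace} is acceptable because $\tau\ll\tau^{1/2}\rho^{-1}(1+\rho^2|t|)$. We find that $\cN(f;w)$ equals $\sum_sL_se^{sT}$ up to the error in \eqref{eq:smooth}, where $L_s$ is independent of $T$ and
\begin{equation}\label{eq:Ls}
L_s\ll\rho^{2s-2}(1+\rho^2|t|)^{12}\|\chi\|_{C^{12}}\|f\|_{(\rho)} .
\end{equation}
By Remark \ref{rem:unique}, $L_s=L_s(f,w_0)$ depends only on $f$ and on the function $w_0(l)=\chi(l)e^{itl}$, and it is bilinear. In particular it does not depend on $\rho$.

By \eqref{eq:Ls} with $t=0$, $L_s(f,\cdot)$ is a distribution on $(-1,1)$. Uniqueness also gives $L_s(f,w_0(\cdot-a))=e^{sa}L_s(f,w_0)$ for small $a$. So this distribution solves $L'=sL$, and hence equals $c_s(f)e^{sl}$ for some number $c_s(f)$. This proves \eqref{eq:smooth}, and \eqref{eq:cs} follows from \eqref{eq:Ls}.

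The functionals $\cN(\cdot\,;w)$ are flow-invariant and vanish on $\sA C^\infty(M)$. By uniqueness, the same holds for $c_s$. Letting $\rho\to0$ in \eqref{eq:cs} gives $|c_1(f)|\ll\|f\|_{L^2}$. By ergodicity, $c_1$ is a multiple of $\mu$, and $c_1(1)=1$ by \eqref{eq:PGT}.
\end{proof}

We write
\[
\cR_T(f)=\cR(f;\mathbf 1_{(-\infty,T)})=\nu_T(f)-\sum_{s\in\cS}\frac{c_s(f)}{s}e^{sT}.
\]

\subsection{Proof of Theorem \ref{thm:scale}}
Normalize $\|f\|_{(\rho)}=1$, and put $R=T-2\log(1/\rho)$ and $U=e^{R/3}$. The hypothesis on $\rho$ says that $1\le U\le\rho^{-2}$, and we must show that $\cR_T(f)\ll e^T/U$. Note that
\begin{equation}\label{eq:sizes}
\rho^{-2}=e^{T-R},\qquad\rho^{-1}e^{T/2}=e^{T-R/2},\qquad c_s(f)e^{sT}\ll e^{T+(s-1)R}\le e^T .
\end{equation}
If $R\le T_0$, the claim follows from Lemma \ref{lem:crude}. So assume that $R>T_0$.

Choose a non-negative $\chi\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\chi(l+k)=1$, and put $H=\mathbf 1_{(-2,0)}$. Then
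\[
\mathbf 1_{(-\infty,T)}(l)=(\chi H)(l-T)+\sum_{k\ge1}\chi(l-T+k).
\]
The terms with $k>R-T_0$ are supported on $l<2\log(1/\rho)+T_0+1$. By Lemma \ref{lem:crude} and \eqref{eq:cs}, together they contribute $O(\rho^{-2})$ to $\cR_T(f)$. By \eqref{eq:smooth} with $t=0$, the terms with $1\le k\le R-T_0$ contribute $O(Re^{T-R/2})$. Both contributions are $O(e^T/U)$.

It remains to treat $\chi H$. Let $\chi'\in C_c^\infty((-1,1))$ be fixed, and let $h$ be a Schwartz function with
\begin{equation}\label{eq:hat}
\widehat h(t)\ll\tau^{-1}(1+|t|/U)^{-14}.
\end{equation}
Since $\rho^2\le1/U$, Fourier inversion and \eqref{eq:smooth} give, for any smooth $f'$,
\begin{equation}\label{eq:edge}
\cR\bigl(f';(\chi'h)(\cdot-T)\bigr)\ll\|f'\|_{(\rho)}e^{T-R/2}\int_\R\frac{R+\tau^{1/2}}{\tau(1+|t|/U)^2}\,dt\ll\|f'\|_{(\rho)}\frac{e^T}{U}.
\end{equation}
In the last step, the integral is $O(R^2+U^{1/2})=O(e^{R/6})$.

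Let $H_U$ be the convolution of $H$ with $U\eta_0(U\,\cdot)$. It satisfies \eqref{eq:hat}, so \eqref{eq:edge} handles $\chi H_U$. Fix a non-negative $\beta\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac1{10},\frac1{10}]$. Then $\chi(l)|H(l)-H_U(l)|\le\beta(Ul)$. By \eqref{eq:sizes}, the main terms attached to $\chi(H-H_U)$ are $O(e^T/U)$.

To bound the corresponding sum over geodesics, let $f^+$ be the right convolution of $f^*_\rho$ with a standard non-negative mollifier supported in the ball of radius $\rho$ in $G$. Then $f^+\ge|f|$, and $\|f^+\|_{(\rho)}\ll\|f^*_\rho\|_{L^2}\ll1$. The function $\beta(U\,\cdot)$ satisfies \eqref{eq:hat}. Taking $\chi'=1$ on $[-\frac12,\frac12]$ in \eqref{eq:edge}, we get
\[
\bigl|\cN\bigl(f;(\chi(H-H_U))(\cdot-T)\bigr)\bigr|\le\cN\bigl(f^+;\beta(U(\cdot-T))\bigr)\ll\sum_{s\in\cS}\frac{|c_s(f^+)|e^{sT}}{U}+\frac{e^T}{U}\ll\frac{e^T}{U}.
\]
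This completes the proof. \qed

\subsection{Two consequences of flow invariance}
From now on we write $x=e^T$, with $T$ large.

\begin{lemma}\label{lem:time}
If $f\in C^\infty(M)$, $\mu(f)=0$ and $x^{-1/32}\le\rho\le1$, then
\[
\cR_T(f)\ll x^{3/4}T^{-1/2}\bigl(1+\log(1/\rho)\bigr)^{1/2}\|f\|_{(\rho)} .
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{(\rho)}=1$. Put $L=T/16$ and $\bar f=L^{-1}\int_0^L\pi(a_p)f\,dp$, so that $\cR_T(f)=\cR_T(\bar f)$. By \eqref{eq:mixing},
\[
|\langle\pi(a_p)f,f\rangle|\ll\min\{1,\rho^{-28}e^{-c|p|}\},
\qquad\text{and so}\qquad
\|\bar f\|_{L^2}^2\ll T^{-1}\bigl(1+\log(1/\rho)\bigr).
\]
For $1\le k\le14$, \eqref{eq:Ad} gives
\[
x^{-k/8}\|\nabla^k\bar f\|_{L^2}\ll(x^{-1/8}e^L\rho^{-1})^k\le x^{-1/32}.
\]
Now apply Theorem \ref{thm:scale} to $\bar f$ at the scale $x^{-1/8}$.
\end{proof}

\begin{lemma}\label{lem:cobound}
Let $0<\rho\le1$, and let $f$ be a linear combination of eigenfunctions on $X$ with eigenvalues $\lambda\asymp\rho^{-2}$. Then there is $\tilde f\in f+\sA C^\infty(M)$ with $\|\tilde f\|_{(\rho)}\ll\rho^{1/2}\|f\|_{L^2}$.
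\end{lemma}

\begin{proof}
Since $2\sA=\sD_++\sD_-$, the relations \eqref{eq:ladder} give
\[
2\sA\phi^{(n+1)}=b_{n+1}\phi^{(n+2)}-b_n\phi^{(n)}\qquad(n\ge0).
\]
Hence, modulo $\sA C^\infty(M)$,
\[
\phi\equiv\kappa_m(\lambda)\phi^{(2m)},\qquad\kappa_m(\lambda)=\prod_{0\le i<m}\frac{b_{2i+1}}{b_{2i}}\le\frac{b_{2m}}{b_0}.
\]
Put $N=\lceil1/\rho\rceil$. For $m<N$ we have $\kappa_m(\lambda)\ll1$. If $f=\sum_j\hat f_j\phi_j$, take
\[
\tilde f=\frac1N\sum_j\sum_{0\le m<N}\hat f_j\,\kappa_m(\lambda_j)\,\phi_j^{(2m)} .
\]
The summands are orthogonal eigenfunctions of $\cL$ with eigenvalues $\lambda_j+8m^2\ll\rho^{-2}$. Therefore $\|\tilde f\|_{(\rho)}^2\ll N^{-1}\|f\|_{L^2}^2$.
\end{proof}

\subsection{Upper bounds}\label{subsec:upper}
Let $Y=X$ or $M$, and let $f\in C^\alpha(Y)$ have $\|f\|_{C^\alpha}\le1$ and $\mu(f)=0$. Write $f=\sum f_j$ as in \eqref{eq:LP}, and let $J$ be the largest integer with $2^J\le x^{1/2}$. Since $c_1(f_j)=0$,
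\begin{equation}\label{eq:split}
\nu_T(f)=\sum_{j\le J}\cR_T(f_j)+\sum_{s\in\cS\setminus\{1\}}\frac{x^s}{s}\sum_{j\le J}c_s(f_j)+\sum_{j>J}\nu_T(f_j).
\end{equation}
For $2^j\le x^{1/32}$ we use Lemma \ref{lem:time} with $\rho=2^{-j}$. For $x^{1/32}<2^j\le x^{1/8}$ we use Theorem \ref{thm:scale} with $\rho=x^{-1/8}$. This gives
\begin{equation}\label{eq:coarse}
\sum_{2^j\le x^{1/8}}|\cR_T(f_j)|\ll x^{3/4}T^{-1/2}\sum_{j\ge0}(1+j)^{1/2}2^{-j\alpha}+x^{3/4-\alpha/32}\ll x^{3/4}T^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The case $\alpha=1/3$ implies the statement for all larger $\alpha$, so assume $\alpha<1/2$. By Lemma \ref{lem:cobound}, we may replace $f_j$ in each of $\nu_T$, $c_s$ and $\cR_T$ by a function $\tilde f_j$ with
\[
\|\tilde f_j\|_{(2^{-j})}\ll2^{-j(\alpha+1/2)} .
\]
For $x^{1/8}<2^j\le x^{1/2}$, Theorem \ref{thm:scale} with $\rho=2^{-j}$ gives
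\[
\cR_T(f_j)\ll x^{2/3}2^{j(1/6-\alpha)}\le x^{3/4}2^{-j\alpha}.
\]
Together with \eqref{eq:coarse}, this shows that the first sum in \eqref{eq:split} is $O(x^{3/4}T^{-1/2})$.

In the last sum, we apply Lemma \ref{lem:crude} to $\tilde f_j$ when $2^j\le x$, and we use the $L^\infty$ bound for $f_j$ when $2^j>x$. As $\alpha<1/2$,
\begin{equation}\label{eq:fine}
\sum_{j>J}|\nu_T(f_j)|\ll\sum_{x^{1/2}<2^j\le x}x^{1/2}2^{j(1/2-\alpha)}+\sum_{2^j>x}x\,2^{-j\alpha}\ll x^{1-\alpha}.
\end{equation}

Finally, \eqref{eq:cs} gives $c_s(f_j)\ll2^{j(3/2-2s-\alpha)}$. Hence, for every $s\in\cS$,
\begin{equation}\label{eq:exceptional}
x^s\sum_{j\le J}|c_s(f_j)|\ll x^s+Tx^{3/4-\alpha/2}.
\end{equation}
For $s<3/4$ this is $O(x^{3/4}T^{-1/2})$. For $s\ge3/4$, the series $c_s(f):=\sum_jc_s(f_j)$ defines a bounded functional on $C^\alpha(X)$. It agrees with the earlier one on smooth functions, and $x^s\sum_{j>J}|c_s(f_j)|\ll x^{3/4-\alpha/2}$. This proves the theorem.
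\end{proof}

Apply Theorem \ref{thm:asymp} to $f-\mu(f)$ and divide by $\nu_T(1)\asymp x$. We obtain
\[
D^X_\alpha(T)\ll x^{-\alpha}+x^{s_1-1}+x^{-1/4}T^{-1/2},
\]
which gives the upper bounds in Theorem \ref{thm:main}.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:SX}]
The case $\alpha=3/5$ implies the bounds for all larger $\alpha$, so assume $\alpha\le3/5$. By Theorem \ref{thm:scale} and \eqref{eq:LP},
\[
\sum_{x^{1/8}<2^j\le x^{1/2}}|\cR_T(f_j)|\ll x^{2/3}\sum_{j\le J}2^{j(2/3-\alpha)}\ll x^{1-\alpha/2},
\qquad
\sum_{j>J}|\nu_T(f_j)|\ll x\sum_{j>J}2^{-j\alpha}\ll x^{1-\alpha/2}.
\]
By \eqref{eq:cs},
\[
x^s\sum_{j\le J}|c_s(f_j)|\ll x^s\sum_{j\le J}2^{j(2-2s-\alpha)}\ll
\begin{cases}x^s+x^{1-\alpha/2},&\alpha\ne2-2s,\\ Tx^s,&\alpha=2-2s.\end{cases}
\]
The term $Tx^s$ is $O(x^{s_1}+x^{3/4}T^{-1/2})$ unless $s=s_1\ge3/4$. So \eqref{eq:split} and \eqref{eq:coarse} give
\[
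D^{SX}_\alpha(T)\ll x^{-\alpha/2}+x^{s_1-1}+x^{-1/4}T^{-1/2},
\]
with an extra factor $T$ if $\alpha/2=1-s_1\le1/4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:smooth}]
Put $w_T=w(\cdot-T)$. By Proposition \ref{prop:smooth}, $\cN(1;w_T)\asymp x$. We decompose $\cN(f;w_T)$ as in \eqref{eq:split}. The bound \eqref{eq:fine} holds for $\cN(f_j;w_T)$ with the same proof, and \eqref{eq:exceptional} is unchanged. Applying \eqref{eq:smooth} with $t=0$ to $\tilde f_j$, we get
\[
\sum_{j\le J}|\cR(f_j;w_T)|\ll Tx^{1/2}\sum_{j\le J}2^{j(1/2-\alpha)}\ll Tx^{3/4-\alpha/2}.
\]
Since $\alpha<1/2$, we have $Tx^{3/4-\alpha/2}\ll x^{1-\alpha}$. Hence $\cN(f;w_T)\ll x^{1-\alpha}+x^{s_1}$.
\end{proof}

\subsection{Lower bounds}
The first lower bound uses only the total length of the geodesics.

\begin{lemma}\label{lem:support}
We have $D^X_\alpha(T)\gg x^{-\alpha}$, $D^X_\alpha(T;w)\gg x^{-\alpha}$ and $D^{SX}_\alpha(T)\gg x^{-\alpha/2}$.
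\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the union of the closed geodesics of length less than $T+1$, and put $d=\dim Y-1$. The total length of $Z$ is $O(x)$, so its $r$-neighbourhood has measure $O(xr^d)$ for $r\le1$. Choose $r\asymp x^{-1/d}$ so that this measure is at most $1/2$. The function $f=\min\{\operatorname{dist}(\cdot,Z),r\}^\alpha$ has bounded $C^\alpha$ norm and vanishes on $Z$, while $\mu(f)\ge r^\alpha/2$.
\end{proof}

The second lower bound comes from the first eigenvalue.

\begin{proposition}\label{prop:nonzero}
If $\lambda_1<1/4$, there is a non-constant eigenfunction $\varphi$ on $X$ with $c_{s_1}(\varphi)\ne0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bryant}, the function $\Sigma=\sum_{\lambda_j=\lambda_1}\phi_j^2$ is not constant. So there is $\varphi=\phi_k$ with $k\ge1$ and $\langle\varphi,\Sigma\rangle\ne0$. Suppose that $c_{s_1}(\varphi)=0$, and fix $w$ as in Theorem \ref{thm:smooth}. By Proposition \ref{prop:smooth}, there is $\sigma\in(1/2,s_1)$ such that
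\begin{equation}\label{eq:small}
\cN(\varphi;w(\cdot-T'))\ll e^{\sigma T'}\qquad\text{for all }T'\in\R .
\end{equation}

Let $K(r)=w(\log(4\sinh^2(r/2))-T)$, viewed as a function of the distance $r$. Its spherical transform is $h_j=2\pi\int_0^\infty K(r)\omega_j(r)\sinh r\,dr$, where $\omega_j$ is the spherical function with eigenvalue $\lambda_j$. Zelditch's trace formula \cite{Zel89}, in the form derived in \cite[Sections 3.1 and 3.2]{JPZ}, states that
\begin{equation}\label{eq:ZTF}
\sum_jh_j\langle\varphi,\phi_j^2\rangle=\int_\R I(u)\sum_\gamma w\bigl(\log(4\sinh^2(l(\gamma)/2))-T_u\bigr)\int_{\gamma_0}\varphi\,ds\ du .
\end{equation}
Here $T_u=T-\log(1+u^2)$, and $I$ is the even solution of $((1+u^2)I')'+\lambda_kI=0$ with $I(0)=1$.

The derivative of $(1+u^2)I'^2+\lambda_kI^2$ is $-2uI'^2$, so $|I|\le1$. Also $\log(4\sinh^2(l/2))=l+O(e^{-l})$ on the length spectrum. So the inner sum in \eqref{eq:ZTF} equals $\cN(\varphi;w(\cdot-T_u))+O(1)$, and it vanishes when $T_u$ is below a constant depending on $X$. By \eqref{eq:small}, the right-hand side of \eqref{eq:ZTF} is
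\[
\ll e^{\sigma T}\int_\R(1+u^2)^{-\sigma}\,du\ll e^{\sigma T}.
\]

On the left-hand side, the term $j=0$ vanishes. The function $K$ is non-negative, is supported on $r=T+O(1)$, and has bounded derivatives. If $\lambda_j=s(1-s)$ with $1/2<s<1$, then $\omega_j(r)\sim C_se^{(s-1)r}$ with $C_s>0$, so $h_j\asymp e^{sT}$. If $\lambda_j\ge1/4$, then $|\omega_j(r)|\ll(1+r)e^{-r/2}$ uniformly in $j$. Applying the Laplacian twice to $K$ then gives $h_j\ll\lambda_j^{-2}Te^{T/2}$. Since $|\langle\varphi,\phi_j^2\rangle|\le\|\varphi\|_{L^\infty}$, Weyl's law shows that the left-hand side is $h_1\langle\varphi,\Sigma\rangle+o(e^{s_1T})$. This has size $e^{s_1T}$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:SX} and \ref{thm:smooth}}
The upper bounds were proved in Section \ref{subsec:upper}. Let $\varphi$ be as in Proposition \ref{prop:nonzero}. If $\lambda_1\le3/16$, then $s_1\ge3/4$, and Theorem \ref{thm:asymp} gives
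\[
\nu_T(\varphi)\sim\frac{c_{s_1}(\varphi)}{s_1}\,x^{s_1}.
\]
This proves Theorem \ref{thm:main}(3). It also shows that $D^X_\alpha(T)$ and $D^{SX}_\alpha(T)$ are $\gg x^{s_1-1}$ in this case. Together with Lemma \ref{lem:support}, this gives the lower bounds in Theorems \ref{thm:main} and \ref{thm:SX}.

For Theorem \ref{thm:smooth}, Lemma \ref{lem:support} suffices when $\lambda_1\ge1/4$, because then $\alpha<1-s_1$. When $\lambda_1<1/4$, Proposition \ref{prop:smooth} also gives $|\cN(\varphi;w(\cdot-T))|\asymp x^{s_1}$. \qed

\appendix

\section{Sums of squares of eigenfunctions}\label{app}

Bryant \cite{Bryant} proved that a sphere contains no minimal surface of constant negative curvature. The following lemma is a statement of the same kind, and the method of proof is his. We give the argument in the form that we need.

\begin{lemma}\label{lem:bryant}
Let $\psi_1,\dots,\psi_m$ be real eigenfunctions on $X$ with the same eigenvalue $\lambda>0$, not all zero. Then $\sum_i\psi_i^2$ is not constant.
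\end{lemma}

\begin{proof}
Suppose that $\sum_i\psi_i^2=c>0$. With the notation of \eqref{eq:ladder}, put
\[
V_n=(\psi_1^{(n)},\dots,\psi_m^{(n)}):M\to\mathbb C^m,\qquad q_{n,k}=\sum_i\psi_i^{(n+k)}\overline{\psi_i^{(n)}} .
\]
Since $\overline{\sD_\pm u}=\sD_\mp\bar u$, the Leibniz rule and \eqref{eq:ladder} give
\begin{align}
\sD_+q_{n,k}&=b_{n+k}q_{n,k+1}-b_{n-1}q_{n-1,k+1}&&(n,k\ge0),\label{eq:A1}\\
\sD_-q_{n,1}&=b_n(q_{n+1,0}-q_{n,0})&&(n\ge-1).\notag
\end{align}
Hence, for $n\ge0$,
\[
\sD_-\sD_+q_{n,0}=b_n^2(q_{n+1,0}-q_{n,0})-b_{n-1}^2(q_{n,0}-q_{n-1,0}).
\]
We have $q_{0,0}=c$, $q_{-1,0}=q_{1,0}$ and $b_{-1}=b_0$. So the case $n=0$ gives $q_{1,0}=c$, and induction gives $q_{n,0}=c$ for all $n$.

Next we show that $\|q_{n,k}\|_{C^r}\ll_{k,r}1/n$ for all $n,k\ge1$ and $r\ge0$. Put $\beta_{n,k}=b_nb_{n+1}\cdots b_{n+k-1}\asymp_k(1+n)^k$. Multiplying \eqref{eq:A1} by $\beta_{n,k}$ and summing, we obtain
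\[
\beta_{n,k+1}q_{n,k+1}=\beta_{0,k+1}q_{0,k+1}+\sum_{i=1}^n\beta_{i,k}\sD_+q_{i,k}.
\]
For $k=0$ the sum vanishes, which proves the claim for $q_{n,1}$. If the claim holds for some $k\ge1$, then the sum is $O(n^k)$ in every $C^r$ norm, so the claim holds for $k+1$.

Consequently, at any point of $M$, the Gram matrix of $V_n,V_{n+1},\dots,V_{n+m}$ tends to $c$ times the identity as $n\to\infty$. This is impossible for $m+1$ vectors in $\mathbb C^m$.
\end{proof}

\end{document}
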